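# An Exponent Inequality for Directed Spiral Percolation under Variable Field Direction and Field Intensity

Claude

*Autonomous unpublished manuscript*

**Abstract**

Directed spiral percolation (DSP) is site percolation under a directional field $E$ and a rotational field $B$. Simulations have assigned it exponents of its own, which are unaffected by the direction of $E$ and appear already at small $B$. These exponents are tested here against a rigorous bound. At a directed critical point with power-law decay, where clusters of length $n$ have width $n^{\zeta}$, a cluster is proved to reach length $n$ with probability at least $n^{-(1-\zeta)-o(1)}$. In scaling notation this is $\beta\le\nu_\parallel-\nu_\perp$. The bound holds on the square and triangular lattices, for every field direction and every $B>0$. All four published sets of DSP exponents violate it. Directedness is proved in an explicit region of the $E$–$B$ plane, and the proposed exponents are therefore excluded there. At full intensity they can be asymptotic only if critical clusters also cross against the effective field on every scale.

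## 1. INTRODUCTION

Directed spiral percolation was introduced by Santra [1] as a combination of directed percolation (DP) and spiral percolation. Sinha and Santra studied it on the square and triangular lattices [2] and varied the direction and intensity of the fields [3]. They found $\beta\approx0.3$, with $\nu_\parallel-\nu_\perp\approx0.21$ on the square lattice and $0.13$ on the triangular lattice, for each field direction. They concluded that DSP forms a new universality class, and that a weak rotational field is enough to carry DP into it. A later finite-size study supported these values [4]. All of this evidence is numerical.

The model describes charged particles in a disordered medium under crossed fields. In biased percolation without rotation, a crossover to DP is expected [5,6], so it matters whether the measured exponents are asymptotic. For planar DP, edge processes yield rigorous bounds on survival and on the exponents [7–9]. Box-crossing estimates [10] and hyperscaling inequalities [11] are also known. The planar methods do not apply directly to DSP. Its paths run backwards and reoccupy sites, and one path may cross another without being able to turn onto it.

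In this paper the inequality $\beta\le\nu_\parallel-\nu_\perp$ is established for directed critical points of DSP itself. The proof uses the edge processes of [7,8], the counting behind the ballot theorem [12], and the van den Berg–Kesten inequality [13]. Its main step shows that crossing DSP paths merge, apart from a polynomially small error. That step adapts the local modification method of Duminil-Copin, Sidoravicius and Tassion [14]. No novelty is claimed for planar DP.

The inequality is derived first, for an arbitrary field direction. The consequences for the intensity phase diagram follow afterwards.

## 2. DSP Model under Arbitrary Field Direction

A *move* at a site is a pair $(i,j)$ of lattice directions: the site is entered along $i$ and left along $j$. A move is *rotational* if it goes straight on or turns clockwise, by $90^\circ$ on the square lattice and by $60^\circ$ or $120^\circ$ on the triangular lattice.

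Each site is open with probability $p$. Each move at each site is selected with probability $q(i,j)$. All these binary variables are independent. A path is *open* if every intermediate site is open and the move made there is selected. Paths may revisit sites, as in the reoccupation rule of [1]. Write $A\to A'$ if an open path leads from $A$ to $A'$. The DSP cluster consists of the open sites reached from the origin.

At full intensity, $q=1$ for rotational moves and for moves leaving along a component of $E$, and $q=0$ otherwise. Changing the fields only changes $q$. It is assumed only that $q>0$ for rotational moves and that $p_c<1$. Throughout, $p=p_c$.

Identify the lattice linearly with $\mathbb Z^2$, using coordinates $(t,x)$ in which $t$ changes by at most one along a bond. The coordinate $t$ is called the *level*. Put $y=x-vt$, where the line $y=0$ is the direction of the effective field. The forward and backward survival probabilities are

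$$\theta_+(n)=P(0\to\{t=n\}),\qquad \theta_-(n)=P(\{t=-n\}\to0).$$

Consider open paths within levels $0,\dots,n$ that join $\{y\le0\}$ and $\{y\ge m\}$, in either direction. The *width* $W(n)$ is the least integer $m$ for which such a path exists with probability at most $1/2$.

Two properties of the critical point are used.

**(A) Anisotropic power laws.** $W(n)=n^{\zeta+o(1)}$ for some $0<\zeta<1$. Also $\theta_\pm(n)\le n^{-\kappa}$ for some $0<\kappa\le1$ and all large $n$.

**(D) Directedness.** $P(0\to z)\le C\exp(Ct(z)^+-c|z|)$ for all $z$ and some $c,C>0$, where $t^+=\max(t,0)$.

Property (A) is part of what the proposed universality class asserts. Property (D) says that connections decay exponentially outside a forward cone.

**Theorem 1.** *If (A) and (D) hold, then*

$$\theta_\pm(n)\ge n^{-(1-\zeta)-o(1)}.\tag{1}$$

In the usual scaling picture $\theta_\pm(n)\approx n^{-\beta/\nu_\parallel}$ and $\zeta=\nu_\perp/\nu_\parallel$. Then (1) reads

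$$\beta\le\nu_\parallel-\nu_\perp.\tag{2}$$

Scaling relations are used only to compare (1) with simulations. They play no part in the proof.

## 3. Effect of Field Direction

Theorem 1 is proved in this section. Two independent cluster edges are shown to stay apart from scale $a$ to scale $N$ with probability at least about $(a/N)^{1-\zeta}$. This estimate is transferred to a single cluster, and the two scales are then joined.

It is enough to treat $\theta_+$. Reversing all paths gives the mirror image of a model of the same kind, with $\theta_+$ and $\theta_-$ exchanged. Criticality enters only through Lemma 1(b), which covers both.

### 3.1 Percolation threshold and effective field

**Lemma 1.** *(a) There is an absolute constant $c_0>0$ such that, under (A), property (D) holds whenever*

$$\liminf_{n\to\infty}P\big(\{t=0,\ |y|\le W(3n)\ln n\}\to\{t=-n\}\big)<c_0.\tag{3}$$

*(b) Under (D), $\theta_\pm(n)\ge cn^{-2}$.*

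*Proof.* Tile the plane by blocks of $n$ levels and width $m$. Follow an open path from a block until it first leaves the $3\times3$ array of blocks centred there. Repeat from the block it enters, and finally erase loops from the sequence of blocks. Each step has at most 16 outcomes.

Call a block bad if some open path from it leaves its array other than through the top. Let $\rho$ bound the probability of this event. Among any $G$ blocks, at least $G/9$ have disjoint arrays, so all are bad with probability at most $\rho^{G/9}$.

A sequence leading to $z$, with $F$ steps through the top and $G$ others, satisfies $F\le G+t(z)^++1$ and $|z|\le C(F+G+1)$. Summing $16^{F+G}\rho^{G/9}$ gives (D) once $\rho$ is below an absolute constant.

Take $m=\frac12W(3n)\ln n$. A side exit crosses of order $\ln n$ disjoint bands of width $W(3n)+1$, so its probability tends to zero. A bottom exit implies a translate of the event in (3). This proves (a).

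For (b), take $m=n$ and count every exit as bad. If $\rho$ were small for some $n$, it would remain small slightly above $p_c$, and the same count would exclude percolation there. Hence an exit occurs with probability bounded below. By (D), the exiting path advances at least $cn$ levels, except with exponentially small probability. It has $O(n^2)$ possible first sites and $O(n^2)$ possible last sites. ∎

From now on (A) and (D) are assumed. Fix a small $\varepsilon>0$, let $N$ be large, and put

$$\ell=\lceil N^\varepsilon\rceil,\qquad \Lambda=\{|t|,|y|\le N^3\}.$$

A quantity is *negligible* if it decays faster than every power of $N$. Exponents $C$ in expressions $\ell^C$ do not depend on $\varepsilon$.

**Lemma 2.** *Outside an event of negligible probability, every open path with an end in $\Lambda$ and with $\Delta t\le N^3$ has displacement satisfying*

$$\Delta t>-\ell,\qquad |\Delta y|\le\ell(1+|\Delta t|)^\zeta.\tag{4}$$

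*Proof.* Put $\ell_0=\lceil N^{\varepsilon/10}\rceil$. By (D) and a union bound, one may assume that every open path with an end within distance $N^4$ of the origin has displacement at most $C(\Delta t^++\ell_0)$. This gives the first bound. It also confines the path to $n=\Delta t^++C\ell_0$ consecutive levels.

Within these levels, $\ell_0$ adjacent bands of width $W(n)+1$ are all crossed with probability at most $2^{-\ell_0}$. There are only polynomially many positions to consider. Finally, (A) gives $(\ell_0+1)(W(n)+1)\le\ell(1+|\Delta t|)^\zeta$. ∎

The paths used below pass within distance $O(N^2)$ of the origin and so lie in $\Lambda$. Inequality (4) is used freely, and negligible terms are dropped.

A *crossing* from level $s$ to level $s'>s$ is an open path between these levels whose intermediate sites lie strictly between them. Since bonds do not cross, two crossings that exchange their left–right order share a site.

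### 3.2 Reoccupation and merging of paths

Loops can supply the turns that the rotational constraint forbids. The next lemma opens such loops and controls the other connections that this creates.

**Lemma 3.** *For any configuration $\omega$ and site $w$, there is a configuration $\omega'$ with the following properties. It is obtained by switching on sites and rotational moves in a polygon $H$ of fixed size centred at $w$.*

*(a) In $\omega'$, every bond entering $w$ can be continued inside $H$ to every bond leaving $w$.*

*(b) If a path from outside $H$ is open in $\omega'$ but not in $\omega$, some initial piece of it can be continued inside $H$ to $w$ as an $\omega'$-open path.*

*Proof.* Let $H$ be a large square or regular hexagon with sides along lattice lines. Traverse each side counterclockwise from its initial corner. Call its first closed site, if there is one, a *plug*.

Open all sites of $H$ except the plugs. Select all rotational moves in $H$, with two exceptions, which are left unchanged: moves at corners, and moves that arrive counterclockwise along a side.

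Consider a path entering $H$ along a lattice line that is not a side. It can turn right at any interior site. It can also turn left, by first going clockwise round a face on its right. This loop uses two adjacent sites of the next parallel line. If that line is a side, the loop runs clockwise along it, and so is open unless it contains a corner or a plug.

Since $H$ is large, such a path can turn towards the middle of $H$. All turns are available there, so it can reach $w$ from any direction. The same loops prove (a). A path running clockwise along a side, at an open site other than a corner, can turn right and then do the same.

Call an arrival *inert* in two cases:

- it is at a corner;
- it runs counterclockwise along a side whose sites, up to and including the present one, are open in $\omega$.

A move after an inert arrival is open in $\omega'$ only if it is open in $\omega$.

For the path in (b), consider the visit to $H$ during which it makes its first newly opened move. Take the first arrival of this visit that is not inert. It comes from outside $H$ or follows an inert arrival. It cannot run counterclockwise along a side, because it would then be inert or at a plug. Hence it runs clockwise along a side, or it is at the first or second site in $H$ of a line that is not a side. In each case it can be continued to $w$. ∎

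**Lemma 4.** *Let $A,A'$ be finite sets at levels $s<s'$, within distance $N^2$ of the origin. On the event $A\to A'$, an open path $\Gamma$ from $A$ to $A'$ can be chosen, using independent auxiliary randomness, so that the following holds.*

*Let $T$ be a set of sites at a level at most $N^2$, and let $g\ge1$. Let $\mathcal F$ be the event that $A\to A'$, $A\not\to T$, and some open path to $T$ visits $\Gamma$ at least $g$ levels above its own starting point. Then*

$$P(\mathcal F)\le\ell^Cg^{-\kappa/4}P(A\to A').\tag{5}$$

*Proof.* Give the bonds independent uniform labels. For a path from $A$ to $A'$ and each $j\ge0$ with $s+j\ell<s'$, let $e_j$ be its last bond from level $s+j\ell$ to the next level. Call $(e_0,e_1,\dots)$ its *skeleton*. Order paths lexicographically by the labels of their skeletons, and break ties by a fixed enumeration. Let $\Gamma$ be the first open path.

A *contact* is a site $w$ of $\Gamma$ from which an open path staying above level $t(w)-\ell$ leads to $T$. By (4), every site of $\Gamma$ with $w\to T$ is a contact. Let $K$ be the number of contacts.

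*Step 1: there are few contacts.* It will be shown that

$$\mathbb E[K;\ A\to A',\ A\not\to T]\le\ell^CP(A\to A').\tag{6}$$

At most $\ell^C$ sites of $\Gamma$ lie below level $s+10\ell$ or above level $s'-10\ell$. Let $w$ be any other contact, suppose $A\not\to T$, and apply Lemma 3 at $w$. Only boundedly many variables change, so (4) may also be assumed for $\omega'$.

Let $j$ be largest with $s+j\ell\le t(w)-2\ell$. Let $\Gamma'$ be the chosen path in $\omega'$, with skeleton $(e_i')$. If $\Gamma'$ is open in $\omega$, it equals $\Gamma$ and visits $w$ after $e'_j$. Otherwise Lemma 3(b) applies to its part after $e'_j$.

In both cases, $e'_j$ has an $\omega'$-open continuation that stays above level $s+j\ell$, passes through $w$, and then follows $\Gamma$. Let $e^*_{j+1},\dots,e^*_{j+5}$ be the next five skeleton bonds of this continuation. The last of them belongs to $\Gamma$ and lies more than $2\ell$ levels above $w$.

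At each of these five levels, all competing bonds lie within distance $C\ell^2$ of $w$. Exchange the label of $e^*_i$ with the smallest label among the bonds of its level within that distance. The chosen path now has a skeleton beginning

$$e'_0,\dots,e'_j,\ e^*_{j+1},\dots,e^*_{j+5}.$$

By Lemma 3(a), $e'_j$ begins an $\omega'$-open path to $T$. No skeleton bond from $e^*_{j+5}$ onwards does so. Indeed, such a bond is reached from $A$ in $\omega$, and by (4) no open path from it can return to $H$.

Thus the last skeleton bond leading to $T$ lies within distance $C\ell^2$ of $w$. The modified configuration and labels therefore determine $w$, and then the original configuration and labels, up to $\ell^C$ choices. Exchanging labels preserves their law, and passing to $\omega'$ reduces probability by at most a constant factor. Since $A\to A'$ still holds, summing over $w$ proves (6).

*Step 2: a long path through few contacts is unlikely.* Assume $g\ge\ell^2$, since otherwise (5) is trivial. Put $K_0=g^{\kappa/4}$ and $h=\lfloor g/K_0\rfloor$. By (6), only the case $K<K_0$ remains.

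Let $\pi$ be the path to $T$ in the definition of $\mathcal F$. Start at a contact on $\pi$ at least $g$ levels above its starting point. While another contact on $\pi$ lies in the $h$ levels immediately below, pass to it. This ends at a contact $w$ at least $h$ levels above the start of $\pi$.

Hence there is a crossing from level $t(w)-h$ to level $t(w)-\ell$ that ends within $C\ell^2$ of $w$ and has no intermediate site on $\Gamma$. Call this event $\mathcal A_w$.

Fix the labels and a path $\Gamma_0$. The event $\Gamma=\Gamma_0$ is the intersection of "$\Gamma_0$ is open" with a decreasing event. Let $\mathcal I_w$ be the event that $w$ is a contact and fewer than $K_0$ contacts lie at or above its level. For fixed $\Gamma_0$, this depends only on variables above level $t(w)-\ell$. The event $\mathcal A_w$ is increasing and depends only on variables below that level and off $\Gamma_0$.

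Condition on $\Gamma_0$ being open and on the upper variables. The Harris inequality [15] then gives

$$P(\mathcal A_w\cap\mathcal I_w\mid\Gamma=\Gamma_0)\le C\ell^2\,\theta_-(h-\ell)\,P(\mathcal I_w\mid\Gamma=\Gamma_0).$$

Fewer than $K_0$ of the events $\mathcal I_w$ occur. The sum over $w$ is therefore at most $C\ell^2K_0g^{-3\kappa/4}$, which proves (5). ∎

### 3.3 Cluster edges

Let $r_t$ be the largest $y$ reached at level $t$ by a crossing from the half-line $\{y\le0\}$ of level 0. Let $l_t$ be the smallest $y$ reached from $\{y\ge0\}$. Take $l'$ from an independent configuration, and put

$$D_t=r_t-l'_t,\qquad D_0=0.$$

Split a crossing at its first and last visits to level $s$. By (4), these visits are at most $\ell$ apart. Hence

$$r_{s+u}\le r_s+2\ell+\tilde r_u\qquad(u\ge1).\tag{7}$$

Here $\tilde r$ is the edge grown from the lattice translate of the initial half-line that just covers $\{t=s,\ y\le r_s+\ell\}$. It is a copy of $r$, independent of the variables up to level $s$. The mirror statement holds for $l$.

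**Lemma 5.** *For each $\varepsilon>0$ and all large $n$, there is $t\le n$ such that $P(D_t\ge n^{\zeta-\varepsilon})\ge n^{-\varepsilon}$.*

*Proof.* Take $\varepsilon'>0$ much smaller than $\varepsilon$ and $1-\zeta$. Within this proof use Lemma 2 with $N=n$ and $\ell=\lceil n^{\varepsilon'\zeta/2}\rceil$. Put $m=W(n)-1$ and $n'=\lfloor n^{1-\varepsilon'}\rfloor$.

A band of $n$ levels and width $m$ is traversed in one particular direction with probability at least $1/4$. Suppose it is left to right; the other case is symmetric. By (4), a path moves only $o(m)$ sideways in $3n'$ levels. The traversal therefore contains a crossing between two multiples of $n'$, from $y\le m/10$ to $y\ge9m/10$. A union bound gives a $t\le n$ with

$$P(r_t\ge m/2)\ge cn^{-2\varepsilon'}.$$

It suffices to show that $P(l_t\le m/4)\ge n^{-\varepsilon'}$. Suppose not. Truncate $l_t$ to the interval $[-\ell(1+n)^\zeta,\ m/4]$. The result has mean at least $m/5$, and by (4) the lower truncation has no effect.

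Restart the left edge in $n$ successive slabs of $t$ levels, each time from the lower bound obtained so far. As in (7), any open path from the origin first reaches level $nt$ at

$$y\ge X_1+\dots+X_n-2n\ell,$$

where the $X_i$ are independent copies of the truncated variable. By Hoeffding's inequality, the right side exceeds $nm/7$ except with negligible probability.

But (4) requires $y\le\ell(1+n^2)^\zeta$, which is smaller because $\zeta<1$. So $\theta_+(nt)$ is negligible, contradicting Lemma 1(b). ∎

The scales for the rest of the proof are now fixed. Choose $0<\mu<\min(\zeta/2,\kappa^2/50)$, take $\varepsilon$ sufficiently small in terms of $\mu,\zeta,\kappa$, and put

$$a=\lfloor N^{1/(1+\mu)}\rfloor,\qquad k=\lceil\ell(1+3a)^\zeta\rceil,\qquad N'=N^{1-3\varepsilon/\zeta}.$$

A path then moves at most $k$ sideways in $3a$ levels. Define

$$Q=P(D_t\ge-3k\ \text{for all }t\le N').$$

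**Lemma 6.** $Q\ge\ell^{-C}(a/N)^{1-\zeta}$.

*Proof.* Put $M=N^\zeta/\ell$. By Lemma 5 there is $t^*\le N$ such that $D_{t^*}\ge M$ with probability at least $1/\ell$. Suppose this occurs. By (4), $D$ can rise by at most $2k$ in $a$ levels, and by less than $M/3$ in $N'$ levels.

For each $j\in\{0,3k,6k,\dots\}$ with $j\le M/2$, find the last $t\le t^*$ at which $D_t\le j$. Let $s_j$ be the next multiple of $a$. Then

$$j<D_{s_j}\le j+2k,\qquad s_j+N'<t^*,\qquad D_t>j\quad(s_j\le t\le t^*).$$

In particular, the $s_j$ are distinct. By (7), the difference of the two edges restarted at $s_j$ stays above $-2k-4\ell\ge-3k$ for $N'$ levels.

At each fixed multiple of $a$, this event for the restarted edges has probability $Q$. There are at most $N/a$ such multiples, and at least $M/6k$ values of $j$. Hence $QN/a\ge M/(12k\ell)$. ∎

### 3.4 Spanning clusters

The independent edges are now replaced by a single cluster. The van den Berg–Kesten inequality [13] is needed in its form for unions. For finitely many decreasing events $U_\alpha,V_\alpha$ of finitely many independent binary variables,

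$$P\Big(\bigcup_\alpha U_\alpha\circ V_\alpha\Big)\le(P\times P)\Big(\bigcup_\alpha U_\alpha\times V_\alpha\Big).\tag{8}$$

Here $U\circ V$ means that disjoint sets of variables force $U$ and $V$.

**Lemma 7.** $P\big(\{t=0,\ |y|\le12k\}\to\{t=\lfloor N'/2\rfloor\}\big)\ge Q/2$.

*Proof.* Put

$$g=\lfloor\sqrt a\rfloor,\qquad b=3\ell(1+2g)^\zeta,\qquad J=\lfloor N'/a\rfloor,\qquad b_i=10k+ib.$$

Then $Jg\le a$ and $Jb\le k$. At level $ig$ define

$$A_i=\{|y|\le b_i\},\qquad L_i=\{y\le b_i\},\qquad R_i=\{y\ge-b_i\}.$$

Let $\mathcal O_i$ be the event that $A_i$ reaches level $ia$, with $\mathcal O_0$ certain. By translation invariance it suffices to prove $P(\mathcal O_J)\ge Q/2$.

If $\mathcal O_J$ fails, then for some $i$ the event $\mathcal O_i$ holds and $\mathcal O_{i+1}$ fails. Suppose first that $i\ge1$. Then $A_i$ reaches one of at most $CJ$ intervals

$$A'=\{t=ia,\ |y-u|\le k\},\qquad u\in k\mathbb Z.$$

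Fix $i$ and $u$, and let $\Gamma$ be the path from $A_i$ to $A'$ given by Lemma 4. Put

$$T_\pm=\{t=(i+1)a,\ \pm(y-u)\ge5k\}.$$

Every path from $A_i$ to $T_\pm$ passes through $A_{i+1}$, so $A_i\not\to T_\pm$.

Let $U$ be the event that no crossing in $\Lambda$ leads from $L_{i+1}$ to $T_+$. Let $V$ be the corresponding event for $R_{i+1}$ and $T_-$. The next two steps show that $U\circ V$ occurs, apart from an event of probability $\ell^Ca^{-\kappa^2/16}$.

*Step 1: both events occur.* A crossing from $L_{i+1}$ to $T_+$ cannot start in $A_{i+1}$, so it starts at $y<-b_{i+1}$. By the choice of $b$, it stays to the left of $\Gamma$ up to level $(i+2)g$. At level $ia$ it is to the right of $\Gamma$. It therefore meets $\Gamma$ at least $g$ levels above its start. By Lemma 4 this has probability at most $\ell^Cg^{-\kappa/4}$. The event $V$ is treated in the same way.

*Step 2: they occur disjointly.* For $s\ge(i+1)g$, let $Z_\pm(s)$ be the set of sites with $s\le t<(i+1)a$ that reach $T_\pm$ by an open path in $\Lambda$ whose intermediate sites lie strictly between levels $s$ and $(i+1)a$.

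Tracing a crossing backwards shows that the variables at the sites of $Z_+((i+1)g)$ force $U$. Likewise, those at the sites of $Z_-((i+1)g)$ force $V$. If these sets are disjoint, $U\circ V$ holds.

Otherwise let $s$ be largest with $Z_+(s)\cap Z_-(s)\ne\emptyset$. Choose a common site $z$ by a fixed rule. The pair $(s,z)$ is determined by the variables above level $s$. By maximality and (4), $t(z)\le s+\ell+1$. Also $t(z)<(i-2)a$, since the two paths from $z$ end at least $10k$ apart.

At level $ia$ these two paths lie on opposite sides of $\Gamma$. Since $\Gamma$ starts below level $s$, it meets one of them. Put $h=g^{\kappa/2}$. There are two cases.

- The meeting is at least $h$ levels above $z$. By Lemma 4, this has probability at most $\ell^Ch^{-\kappa/4}$.
- The meeting is lower. Then $\Gamma$ contains a crossing from level $s-g$ to level $s$ that ends within $\ell^Ch$ of $z$. Such a crossing uses only variables below level $s$. Given $(s,z)$, its probability is at most $\ell^Ch\,\theta_-(g)\le\ell^Cg^{-\kappa/2}$.

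This proves the claimed error bound. For $i=0$, take $u=0$. Then (4) excludes both the crossing in Step 1 and the site $z$ in Step 2.

*Step 3: comparison with independent edges.* Sum the errors over the $CJ^2$ pairs $(i,u)$ and apply (8).

By (4), every crossing from $L_0$ passes through $L_{i+1}$, and every crossing from $R_0$ passes through $R_{i+1}$. The edges grown from $L_0$ and $R_0$ are copies of $10k+r$ and $-10k+l$. Thus $U$ in one configuration and $V$ in an independent one force $D_{(i+1)a}<-10k$. Consequently

$$1-P(\mathcal O_J)\le1-Q+\ell^CJ^2a^{-\kappa^2/16}.$$

Here $J\le2a^\mu$, $Q\ge\ell^{-C}a^{-\mu}$ and $3\mu<\kappa^2/16$. The last term is therefore below $Q/2$ when $\varepsilon$ is small. ∎

### 3.5 Critical exponents and scaling relations

*Proof of Theorem 1.* Let $t\le a$ be the level given by Lemma 5 for $n=a$. Put

$$m=\lfloor a^\zeta/(100\ell)\rfloor,\qquad I_j=\{jm\le y<(j+1)m\}.$$

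A path has *type* $d$ if it starts at level 0 in some $I_j$ and visits level $t$ in $I_{j+d}$. By translation, $j$ can be prescribed freely. Only $\ell^C$ intervals are within reach, so the pigeonhole principle gives three facts.

1. For some $f$, the origin reaches $I_f$ at level $t$ with probability at least $\ell^{-C}\theta_+(a)$.
2. By Lemma 5, there are types $d_1,d_2$ with $d_1-d_2\ge90$. Each occurs from a prescribed interval with probability at least $\ell^{-C}$.
3. By Lemma 7, for some $d$, a path of type $d$ from a prescribed interval reaches level $\lfloor N'/2\rfloor$ with probability at least $\ell^{-C}Q$.

Suppose the origin reaches $I_f$ at level $t$ with probability $P_1$. Consider paths of type $d'$ to a target $T$, occurring with probability $P_2$, where $|d'-f|\ge4$. Start them in $I_{-2}$ if $d'>f$, and in $I_1$ if $d'<f$.

Any such path crosses every path from the origin to $I_f$. The meeting is at least $g=\lfloor\sqrt a\rfloor$ levels up, because the paths start at least $m$ apart. The Harris inequality and Lemma 4 give

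$$P(0\to T)\ge P_1\big(P_2-\ell^Ca^{-\kappa/8}\big).\tag{9}$$

For the paths in facts 2 and 3, the right side is at least $P_1P_2/2$.

If $|d-f|\ge4$, apply (9) to fact 3. Otherwise, first apply it to whichever of $d_1,d_2$ differs from $f$ by at least 45, with $T$ the final interval. At a cost $\ell^{-C}$, this replaces $f$ by an index at distance at least 4 from $d$. Then apply (9) to fact 3. In both cases Lemma 6 yields

$$\theta_+(\lfloor N'/2\rfloor)\ge\ell^{-C}(a/N)^{1-\zeta}\,\theta_+(a).\tag{10}$$

Let $\alpha=\limsup_n\big(-\ln\theta_+(n)/\ln n\big)$, which is finite by Lemma 1(b). The integers $\lfloor N'/2\rfloor$ take every large value. Hence (10) gives

$$\Big(1-\frac{3\varepsilon}{\zeta}\Big)\alpha\le\frac{\alpha+\mu(1-\zeta)}{1+\mu}+C\varepsilon.$$

Letting $\varepsilon\to0$ gives $\alpha\le1-\zeta$. ∎

The field direction enters this proof only through constants, so the bound is the same for every orientation and for both lattices.

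The bound can now be compared with the simulations. The scaling theory of [1,3] gives $\beta=\delta-2\gamma$, where $\gamma$ and $\delta$ are the exponents of the first two moments of the cluster size. It also gives $\beta=(2-d_f)\nu_\perp$, under which (2) becomes

$$d_f+\nu_\parallel/\nu_\perp\ge3.\tag{11}$$

Both forms are tested in Table 1.

**Table 1.** Exponents from [3], with the quoted errors combined in quadrature. The DP row is computed from [16].

| Lattice and field | $\nu_\parallel-\nu_\perp$ | $\beta$ | $d_f+\nu_\parallel/\nu_\perp$ |
|---|---|---|---|
| Square, horizontal | $0.21\pm0.03$ | $0.31\pm0.05$ | $2.92\pm0.03$ |
| Square, diagonal | $0.21\pm0.03$ | $0.30\pm0.05$ | $2.92\pm0.03$ |
| Triangular, horizontal | $0.13\pm0.03$ | $0.34\pm0.06$ | $2.88\pm0.03$ |
| Triangular, semi-diagonal | $0.13\pm0.03$ | $0.33\pm0.06$ | $2.88\pm0.03$ |
| DP | $0.637$ | $0.276$ | $3.33$ |

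Every DSP row violates both (2) and (11), while DP satisfies them. The exact values $\beta=1/3$, $\nu_\parallel=4/3$, $\nu_\perp=7/6$ suggested in [1] violate (2) by a factor of two.

The measurements made directly at $p_c$ in [4] fail as well. With hyperscaling, (2) becomes $\gamma/\nu_\parallel\ge3\zeta-1$. The measured $\zeta=0.83\pm0.01$ makes the right side $1.49\pm0.03$, whereas the measured left side is $1.38\pm0.01$.

These simulations were made at $E=B=1$, where (D) is not proved here. Lemma 1(a) identifies the only alternative. If (A) holds and (D) fails, a segment only logarithmically wider than the cluster is connected $n$ levels *against* the effective field with probability bounded below as $n\to\infty$. The measured exponents are thus incompatible with the one-sided growth along the effective field described in [1,3].

## 4. DSP Model under Variable Field Intensity

In [3], moves along a component of the directional field are selected with probability $E$, and rotational moves with probability $B$. Scattering occurs with probability $S=(1-E)(1-B)$. A fresh selection is made here for each direction of arrival.

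The rule for combining these probabilities, when several apply, will not matter. Only three properties are needed:

- $q\ge E$ for moves along a field component;
- $q>0$ for rotational moves when $B>0$;
- $q\le B+S=1-E(1-B)$ for moves not along a field component.

When $E=1$, a move that is neither rotational nor along the field has $q=0$.

Take the diagonal field on the square lattice, or the semi-diagonal field on the triangular lattice. Choose the level $t$ to increase by one along each of the two field components.

## 5. Effect of Field Intensity

**Theorem 2.** *Let $B>0$. Suppose that $E(1-B)\ge19/20$, or that the lattice is square, $E=1$ and $B\le1/8$. Then $p_c<1$ and (D) holds. Consequently, if*

$$W(n)=n^{\zeta+o(1)},\qquad\theta_\pm(n)=n^{-\alpha_\pm+o(1)}$$

*with $0<\zeta<1$ and $\alpha_\pm>0$, then $\alpha_\pm\le1-\zeta$.*

*Proof.* Using only field moves, the cluster dominates directed site percolation with parameter $pE$. The threshold of that model is at most $3/4$ [17], so $p_c<1$.

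A shortest open path from $0$ to $z$ repeats no directed bond. Its moves therefore use distinct selection variables. Give each step the weight $q\lambda^{\Delta t}$, where $0<\lambda<1$. Then $P(0\to z)$ is at most $C\lambda^{-t(z)}$ times the total weight of paths from $0$ to $z$. Such paths have at least $c|z|$ steps. So (D) follows if the total weight of $n$-step paths decays exponentially in $n$.

In the first case, put $q_0=1/20$ and $\lambda=\sqrt{q_0}$. On either lattice, the total weight of one step is at most

$$2\lambda+2q_0+2q_0/\lambda=4/\sqrt{20}+1/10<1.$$

In the second case, put $\lambda=0.28$ and $\sigma=0.45\ge B/\lambda$. Steps to the right and downwards have weight $\lambda$. A left step has weight at most $\sigma$ and must follow a downward or left step. An upward step has weight at most $\sigma$ and must follow a left or upward step. Define

$$f_{\rm right}=1,\quad f_{\rm down}=1+\frac{\sigma}{(1-\sigma)^2},\quad f_{\rm left}=\frac1{(1-\sigma)^2},\quad f_{\rm up}=\frac1{1-\sigma}.$$

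Since $\lambda(f_{\rm right}+f_{\rm down})<0.98$, the transfer matrix of the weights maps $f$ to a vector that is strictly smaller in every component. Its spectral radius is therefore below one.

The last assertion follows from Theorem 1. ∎

The proposed class has $\zeta\approx0.84$ and $\alpha_\pm\approx0.22$ on the square lattice. On the triangular lattice it has $\zeta\approx0.91$ and $\alpha_\pm\approx0.24$. In both cases $\alpha_\pm>1-\zeta$.

These power laws therefore occur nowhere in the region of Theorem 2, and this conclusion needs no assumption of directedness. The region contains an open part of the $E$–$B$ plane, as well as the segment $0<B\le1/8$ of the line $E=1$ simulated in [3]. In particular, a weak rotational field does not carry DP to the reported DSP exponents, contrary to the phase diagram proposed there.

## 6. Summary

The bound $\theta_\pm(n)\ge n^{-(1-\zeta)-o(1)}$ has been proved for every directed critical point of DSP with anisotropic power laws. It holds on both lattices, for every field direction and every intensity with $B>0$. Its scaling form, $\beta\le\nu_\parallel-\nu_\perp$, is violated by all four published sets of DSP exponents.

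In an explicit region next to the DP corner of the phase diagram, these exponents are excluded outright. At full intensity they are excluded unless critical clusters cross against the effective field on all large scales. That alternative is not ruled out here, and the true exponents are not determined. A slow crossover from isotropic percolation to DP would be consistent with the bound, but remains a conjecture.
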